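\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\NCM}{\operatorname{NCM}}
\newcommand{\A}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Numbers of generators and the relation type of parameter ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke asked whether the parameter ideals of a complete equidimensional local ring have bounded relation type. Aberbach, Ghezzi and H\`a showed that the answer can be negative when the non-Cohen-Macaulay locus has dimension two. They also proved that it is positive for a formally unmixed ring if the homology multipliers of the completion form a prime ideal of dimension one. We give a short proof of the latter theorem. It is a single induction on the dimension, in which Mumford's regularity argument is carried out with numbers of generators in place of lengths. The proof gives an explicit bound and needs neither primality nor unmixedness. In particular, it answers Huneke's question whenever the non-Cohen-Macaulay locus has dimension at most one.
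\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All rings in this paper are commutative and Noetherian. We write $\lambda$ for length and $\mu$ for the minimal number of generators of a module over a local ring.

Let $(R,\mm)$ be a local ring and let $I=(x_1,\dots,x_s)$ be an ideal. Sending $T_i$ to $x_it$ presents the Rees algebra $R[It]$ as a graded quotient of $R[T_1,\dots,T_s]$. The {\sl relation type} $\rt(I)$ is the least $n\ge1$ such that the kernel is generated in degrees at most $n$. It does not depend on the chosen generators. A {\sl parameter ideal} is one generated by a system of parameters, and $R$ has {\sl bounded relation type} if $\rt(I)$ stays bounded as $I$ runs over the parameter ideals.

\begin{Question}[Huneke]\label{question}
Does every complete equidimensional local ring have bounded relation type?
\end{Question}

The known answers are governed by the non-Cohen-Macaulay locus $\NCM(R)$. Generalized Cohen-Macaulay rings, which correspond here to $\dim\NCM(R)\le0$, have bounded relation type. This is due to Lai \cite{Lai} for finite residue fields and to Wang \cite{W2} in general. Linh and Trung \cite{LT} later gave a proof through Castelnuovo-Mumford regularity. Wang \cite{W1} also settled the case of rings of dimension two. In the other direction, \cite[Example 2.1]{AGH} is a counterexample with $\dim\NCM(R)=2$.

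For the case in between, Aberbach, Ghezzi and H\`a introduced the ideal $\A(R)$ of homology multipliers (see Definition \ref{HM}) and proved the following.

\begin{thm}[{\cite[Theorems 1.2 and 7.2]{AGH}}]\label{AGHthm}
If $R$ is a formally unmixed local ring and $\A(\hat R)$ is a prime ideal with $\dim\hat R/\A(\hat R)=1$, then $R$ has bounded relation type.
\end{thm}

Their proof, the only one we know of, alters the parameters by homology multipliers and then reduces relations term by term, using monomial resolutions, a Ramsey-type lemma and a valuation theorem of Rees. Our purpose is to give a proof that needs none of these. It establishes the stronger statement below, which appears with an explicit bound as Theorem \ref{main}.

\begin{thm}\label{intro-main}
Let $(R,\mm)$ be a local ring of dimension $d\ge1$. Suppose that an ideal $\fa\subseteq\hat R$ with $\dim\hat R/\fa\le1$ annihilates $H^i_\mm(\hat R)$ for all $i<d$. Then $\reg R[It]$ and $\rt(I)$ are bounded independently of the parameter ideal $I$.
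\end{thm}

Here is the idea. Mumford \cite[Lecture 14]{Mu} bounds regularity by passing to a hyperplane section and showing that, from some degree on, the graded pieces of a first cohomology module drop strictly in size until they vanish. Rossi, Trung and Valla \cite{RTV} adapted this to associated graded rings, and Linh and Trung \cite{LT} applied it to parameter ideals. In these papers size means length. Once $\dim\NCM(R)=1$, the modules $H^i_\mm(R)$ with $i<d$ no longer all have finite length, and the estimates of \cite{LT} are unavailable.

We observe that Mumford's strict decrease also holds for the {\sl number of generators}, by Nakayama's lemma (Lemma \ref{mumford}). This is useful because over a one-dimensional local ring the submodules of a fixed finitely generated module need only boundedly many generators \cite{Sa, GS}. Quy \cite{Q} applied that principle to local cohomology, under the hypothesis of Theorem \ref{intro-main}, in order to bound the index of reducibility of parameter ideals. We borrow his invariant, and the way it is followed modulo a parameter.

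Thus the closest earlier work is \cite{LT} for the induction and \cite{Q} for the measure of size. What we add is Lemma \ref{mumford}, together with its use on the Rees algebra, where the required number of generators can be estimated within the same induction. No result of the papers mentioned so far is assumed. We use only textbook facts on local cohomology and superficial elements.

Sections \ref{sec-gen} and \ref{sec-reg} contain four short lemmas. The induction is in Section \ref{sec-depth}. In Section \ref{sec-main} we deduce Theorems \ref{intro-main} and \ref{AGHthm}, and answer Question \ref{question} when $\dim\NCM(R)\le1$.

\section{Homology multipliers and numbers of generators}\label{sec-gen}

In this section we isolate the one property of homology multipliers that we need, and then introduce our substitute for length. Throughout, $(R,\mm)$ is a local ring.

\begin{defn}[\cite{AGH}]\label{HM}
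Let $0\to G_n\to\dots\to G_0\to0$ be a complex of finitely generated free $R$-modules, and put $r_i=\sum_{j\ge i}(-1)^{j-i}\operatorname{rank}G_j$. The complex satisfies the {\sl standard rank and height conditions} if, for $1\le i\le n$, the map $G_i\to G_{i-1}$ has rank $r_i$ and its $r_i\times r_i$ minors generate an ideal of height at least $i$. A {\sl homology multiplier} is an element that kills $H_i(G_\bullet)$ for all such complexes and all $i\ge1$. These elements form the ideal $\A(R)$.
\end{defn}

The following fact is also used in \cite{AGH}.

\begin{lemma}\label{kills}
If $d=\dim R\ge1$, then $\A(R)H^i_\mm(R)=0$ for all $i<d$.
\end{lemma}

\begin{proof}
Consider the Koszul complex on a system of parameters. It is obtained by base change from an acyclic complex over $\ZZ[X_1,\dots,X_d]$, so its $i$th map has rank at most $r_i$. It is split exact at every prime other than $\mm$, so the ideal of $r_i\times r_i$ minors of that map contains a power of $\mm$. This ideal is therefore nonzero and has height at least $d$. Hence the standard conditions hold.

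Now fix a system of parameters $x_1,\dots,x_d$. The module $H^i_\mm(R)$ is a direct limit of the Koszul homology modules $H_{d-i}(x_1^n,\dots,x_d^n;R)$, and $\A(R)$ kills each of them when $i<d$.
\end{proof}

\begin{defn}[cf. {\cite[Section 3]{Q}}]
For an $R$-module $M$, set
$$c(M)=\sup\{\mu(N)\mid N\subseteq M\text{ is a finitely generated submodule}\}.$$
\end{defn}

If $M$ is a module over a quotient ring of $R$, then $c(M)$ is the same over either ring.

\begin{lemma}[cf. {\cite[Sections 3 and 4]{Q}}]\label{c}\mbox{}
\begin{enumerate}
\item If $M'\to M\to M''$ is exact, then $c(M)\le c(M')+c(M'')$.
\item If $M$ is Artinian and $y\in\mm$, then $c(M)\le\lambda(0:_My)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\subseteq M$ be finitely generated. In (1), the image of $N$ in $M''$ needs at most $c(M'')$ generators. The kernel of $N\to M''$ is the image of a finitely generated submodule of $M'$, so it needs at most $c(M')$. In (2), $N$ has finite length, and so
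$$\mu(N)\le\lambda(N/yN)=\lambda(0:_Ny)\le\lambda(0:_My).\qedhere$$
\end{proof}

\section{Regularity and a lemma of Mumford type}\label{sec-reg}

In this section $(R,\mm)$ is a local ring and $S=R[T_1,\dots,T_s]$ has the standard grading. For a graded $S$-module $M$ we abbreviate $H^i_{S_+}(M)$ to $H^i(M)$, and we put
$$\reg M=\sup\{n+i\mid H^i(M)_n\ne0\}.$$
For a graded quotient ring of $S$, the modules $H^i$ do not depend on the presentation. We have $\reg S=0$.

We use two standard facts about a finitely generated graded $S$-module $M$ \cite[15.1.5 and 15.3.1]{BS}. First, each $H^i(M)_n$ is a finitely generated $R$-module, and it is zero for $n\gg0$. Second, $M$ is generated in degrees at most $\reg M$. They have the following well-known consequence (cf. \cite{T}).

\begin{lemma}\label{gens}
Let $\bar A$ be a nonzero graded quotient ring of $S$ with $\reg\bar A\le m$. If $A$ is a graded quotient ring of $S$ through which $S\to\bar A$ factors, then the kernel of $A\to\bar A$ is generated in degrees at most $m+1$. In particular, $\rt(I)\le\reg R[It]+1$ for every ideal $I$ of $R$.
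\end{lemma}

\begin{proof}
Note that $m\ge0$, since $\bar A$ is nonzero in degree $0$. Let $J=\ker(S\to\bar A)$. The exact sequences $H^{i-1}(\bar A)\to H^i(J)\to H^i(S)$ give $\reg J\le m+1$, so $J$ is generated in degrees at most $m+1$. The kernel of $A\to\bar A$ is the image of $J$.
\end{proof}

The next lemma is the key to the proof.

\begin{lemma}\label{mumford}
Let $E$ be a graded $S$-module such that each $E_n$ is finitely generated over $R$ and $E_n=0$ for $n\gg0$. Let $z\in S_1$ and $m\in\ZZ$. Assume that
\begin{enumerate}
\item[(a)] $zE_n=E_{n+1}$ for all $n\ge m$, and
\item[(b)] the $S$-module $Z=0:_Ez$ is generated in degrees at most $m$.
\end{enumerate}
Then $E_n=0$ for all $n\ge m+\mu(E_m)$.
\end{lemma}

\begin{proof}
Let $n\ge m$. By (a) we have $E_{n+1}\cong E_n/Z_n$. Hence $\mu(E_{n+1})\le\mu(E_n)$, with equality if and only if $Z_n\subseteq\mm E_n$. Suppose that equality holds. Then (b) gives
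$$Z_j=S_{j-n}Z_n\subseteq\mm E_j\quad\text{for all }j\ge n.$$
So $\mu(E_j)$ is constant for $j\ge n$, and the constant is $0$ because $E_j=0$ for $j\gg0$. Thus the sequence $\mu(E_m),\mu(E_{m+1}),\dots$ decreases strictly until it reaches $0$.
\end{proof}

\section{Regularity in rings of positive depth}\label{sec-depth}

In this section we carry out the induction. For a local ring $(R,\mm)$ of dimension $d\ge1$, put
$$h(R)=\sum_{i=1}^{d-1}\binom{d-2}{i-1}\,c\big(H^i_\mm(R)\big).$$
In particular $h(R)=0$ when $d=1$.

\begin{pro}\label{induction}
Let $(R,\mm)$ be a local ring of dimension $d$ with positive depth and infinite residue field, and assume that $h=h(R)$ is finite. Let $I$ be a parameter ideal and $A=R[It]$. Then
\begin{enumerate}
\item $c\big(H^1(A)_n\big)\le h\,(n+1)^{d-2}$ for all $n\ge0$;
\item $\reg A+1\le(h+1)^{(d-1)!}$.
\end{enumerate}
\end{pro}

\begin{proof}
If $d=1$, then $I$ is generated by a non-zero-divisor and $A\cong R[T]$. So $\reg A=0$ and $H^1(A)_n=0$ for $n\ge0$. Assume from now on that $d\ge2$.

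\smallskip
{\sl Passing to dimension $d-1$.} Since $R$ has positive depth and infinite residue field, a general element $x\in I\setminus\mm I$ is superficial: it is a non-zero-divisor, and $I^n:x=I^{n-1}$ for $n\gg0$ \cite[Section 8.5]{HS}. Write $I=(x_1,\dots,x_d)$ with $x_d=x$. Let $S=R[T_1,\dots,T_d]$ map onto $A$ by $T_i\mapsto x_it$, and put $z=T_d$. Set
$$U=xR:\mm^\infty,\qquad\bar R=R/U,\qquad\bar A=\bar R[I\bar Rt],\qquad m=\reg\bar A\ge0.$$
The ring $\bar R$ has dimension $d-1$ and positive depth, and $I\bar R$ is a parameter ideal of $\bar R$. As $U/xR$ has finite length, $H^i_\mm(\bar R)\cong H^i_\mm(R/xR)$ for $i\ge1$. So there are exact sequences
$$H^i_\mm(R)\to H^i_\mm(\bar R)\to H^{i+1}_\mm(R)\qquad(i\ge1).$$
By Lemma \ref{c}(1) and Pascal's rule, $h(\bar R)\le h$. Therefore the induction hypothesis applies to $\bar A$.

Let $K$ be the kernel of the surjection $A/zA\to\bar A$, so that $K_n=(I^n\cap U)/xI^{n-1}$ for $n\ge1$. For $n\gg0$, the Artin-Rees lemma applied to $U/xR\subseteq R/xR$ gives $I^n\cap U=I^n\cap xR$, and this equals $xI^{n-1}$ by the choice of $x$. Hence $K_n=0$ for $n\gg0$. Also $H^0(A)=H^0(\bar A)=0$, since $I$ and $I\bar R$ contain non-zero-divisors. It follows that $H^0(A/zA)=K$ and that $H^i(A/zA)\cong H^i(\bar A)$ for $i\ge1$.

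Put $E=H^1(A)$. From $0\to A(-1)\xrightarrow{z}A\to A/zA\to0$ we now obtain an exact sequence of graded $S$-modules
\begin{equation}\label{les}
0\to K\to E(-1)\xrightarrow{z}E\to H^1(\bar A)\to H^2(A)(-1)\xrightarrow{z}H^2(A)\to\cdots.
\end{equation}

\smallskip
{\sl Proof of {\rm(1)}.} Since $A\subseteq R[t]$, the degree zero part of the \v Cech complex of $A$ on $x_1t,\dots,x_dt$ is a subcomplex of the \v Cech complex of $R$ on $x_1,\dots,x_d$. Both complexes have the same zeroth term, namely $R$. Hence $E_0$ embeds in $H^1_\mm(R)$, and $c(E_0)\le h$.

By \eqref{les} and Lemma \ref{c}(1), we have $c(E_n)\le c(E_{n-1})+c(H^1(\bar A)_n)$. The induction hypothesis then gives
$$c(E_n)\le h+h(\bar R)\sum_{j=1}^n(j+1)^{d-3}\le h\,(n+1)^{d-2}.$$
For the last inequality, use $h(\bar R)=0$ if $d=2$, and $1+n(n+1)^{d-3}\le(n+1)^{d-2}$ if $d\ge3$.

\smallskip
{\sl Proof of {\rm(2)}.} Let $i\ge2$. For every $n>m-i$ we have $H^{i-1}(\bar A)_{n+1}=0$, so $z\colon H^i(A)_n\to H^i(A)_{n+1}$ is injective by \eqref{les}. As $H^i(A)$ vanishes in large degrees, we get $H^i(A)_n=0$ for $n>m-i$.

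It remains to treat $E$, and we do so with Lemma \ref{mumford}. Condition (a) follows from \eqref{les}, because $H^1(\bar A)_n=0$ for $n\ge m$. By Lemma \ref{gens}, $K$ is generated in degrees at most $m+1$. Since $0:_Ez\cong K(1)$ by \eqref{les}, condition (b) holds as well. Thus $E_n=0$ for $n\ge m+\mu(E_m)$. Together with (1), this shows that
$$\reg A\le m+\mu(E_m)\le m+h\,(m+1)^{d-2}.$$
If $d=2$, then $m=0$ and (2) follows. If $d\ge3$, then $m+1\le(h+1)^{(d-2)!}$ by induction, whence
$$\reg A+1\le(h+1)(m+1)^{d-2}\le(h+1)^{1+(d-2)(d-2)!}\le(h+1)^{(d-1)!}.\qedhere$$
\end{proof}

\section{Relation type when the non-Cohen-Macaulay locus has dimension at most one}\label{sec-main}

In this section we remove the assumptions on the depth and the residue field, and draw the consequences. The reduction to positive depth is of a standard kind (cf. \cite[Section 3]{RTV}). It is not needed for Theorem \ref{AGHthm}, where the depth is positive from the start.

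\begin{thm}\label{main}
Let $(R,\mm)$ be a local ring of dimension $d\ge1$, and let $\fa\subseteq\hat R$ be an ideal with $\dim\hat R/\fa\le1$ that annihilates $H^i_\mm(\hat R)$ for all $i<d$. Choose $y\in\mm\hat R$ such that $\hat R/(\fa,y)$ has finite length, and put
$$h=\sum_{i=1}^{d-1}\binom{d-2}{i-1}\,\lambda\big(0:_{H^i_\mm(\hat R)}y\big),\qquad l=\lambda\big(H^0_\mm(R)\big).$$
Then $h$ is finite, and every parameter ideal $I$ of $R$ satisfies
$$\rt(I)\le\reg R[It]+1\le(h+1)^{(d-1)!}+l.$$
\end{thm}

\begin{proof}
For $i<d$, the module $0:_{H^i_\mm(\hat R)}y$ is Artinian and is killed by $(\fa,y)$, so it has finite length. Thus $h$ is finite. The first inequality is Lemma \ref{gens}.

For the second, consider the extensions $R\to\hat R\to R'=\hat R[X]_{\mm\hat R[X]}$. They are faithfully flat, and $\mm R'$ is the maximal ideal of $R'$. They therefore preserve dimension, lengths and parameter ideals, and they commute with the formation of Rees algebras, local cohomology and annihilators of $y$. So we may replace $R$ by $R'$. The residue field is now infinite, and $h(R)\le h$ by Lemma \ref{c}(2).

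Let $L=H^0_\mm(R)$, $\bar R=R/L$ and $\bar A=\bar R[I\bar Rt]$. The ring $\bar R$ has positive depth and dimension $d$, and $h(\bar R)=h(R)$. By Proposition \ref{induction},
$$\reg\bar A\le m:=(h+1)^{(d-1)!}-1.$$
The kernel of $R[It]\to\bar A$ is $\bigoplus_n(I^n\cap L)t^n$, and it is generated in degrees at most $m+1$ by Lemma \ref{gens}. Since $I^lL=0$, it vanishes in degrees greater than $m+l$. So this kernel has regularity at most $m+l$, and hence $\reg R[It]\le m+l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AGHthm}]
We have $\dim R\ge\dim\hat R/\A(\hat R)=1$. By Lemma \ref{kills}, the ideal $\fa=\A(\hat R)$ satisfies the hypotheses of Theorem \ref{main}.
\end{proof}

\begin{remark}
If $R$ is generalized Cohen-Macaulay, one may take $y=0$ in Theorem \ref{main}, and the resulting bound has the same shape as that of \cite{LT}. For the counterexample $R=k[[x,y,z,w]]/(w^2,wz)$ of \cite{AGH}, one has $H^2_\mm(R)\cong H^2_{(x,y)}(k[[x,y]])$. The submodule killed by $\mm^n$ needs $n$ generators, so $h(R)$ is infinite.
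\end{remark}

We finish with the case of Question \ref{question} that Theorem \ref{AGHthm} covers only in part.

\begin{cor}\label{NCM}
A complete equidimensional local ring $R$ with $\dim\NCM(R)\le1$ has bounded relation type.
\end{cor}

\begin{proof}
We may assume that $d=\dim R\ge1$. Write $R=B/J$, where $B$ is a complete regular local ring of dimension $e$. Let $\fa\subseteq R$ be the annihilator of $M=\bigoplus_{i<d}\Ext_B^{e-i}(R,B)$. By local duality, $\fa$ kills $H^i_\mm(R)$ for $i<d$.

Let $P\supseteq J$ be a prime of $B$ such that $R_P$ is Cohen-Macaulay. By equidimensionality $JB_P$ has height $e-d$, so $R_P$ has projective dimension $e-d$ over $B_P$, and $M_P=0$. Hence $V(\fa)\subseteq\NCM(R)$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
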